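\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\mean}[1]{{\langle #1 \rangle}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Exact laws of seismicity in a self-organized fault model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-organized fault models can display the Gutenberg-Richter law together with the clustering of earthquakes in space and time, but the evidence for this has come from simulations. We introduce a one-dimensional avalanche model, with one parameter $\theta\ge1$ and no power law in its rules, in which all these laws can be derived. Rupture areas follow the Gutenberg-Richter law with $b=\theta$, and distances between successive epicenters have a tail $r^{-\theta}$. Aftershocks obey the Omori law with $p=1$, up to an explicit logarithmic factor, for every $\theta$ and independently of the magnitude thresholds. Waiting times also have a $1/t$ regime. For $\theta>1$ their distributions at high thresholds, rescaled by the mean rate, converge to a single non-exponential function, which we compute. The domains that limit the ruptures are distributed as the cycles of a random permutation, and their size-weighted mean length is a fraction $1/(1+\theta)$ of the fault.
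\end{abstract}

\section{Introduction}\label{sec:intro}

Earthquake catalogs obey a few robust statistical laws. The number of events above magnitude $\mu$ decreases as $10^{-b\mu}$ with $b\approx1$, which is the Gutenberg-Richter (GR) law \citep{gr}. After a main shock the rate of events decays as $t^{-p}$ with $p\approx 1$, which is the Omori law \citep{utsu}. Distances between successive epicenters have a power-law distribution \citep{dp}. Waiting times are broadly distributed, and their distributions for different magnitude thresholds collapse when time is rescaled by the mean rate \citep{bak02,corral04}.

Branching models take the GR and Omori laws as an input \citep{ogata}. The waiting times can then be calculated, and they collapse only approximately \citep{ss}. Self-organized criticality \citep[SOC;][]{btw} aims instead at obtaining scale invariance from simple dynamical rules. \citet{bm} showed that a sandpile has correlated avalanches if it is loaded by a random walker. \citet{b09}, hereafter B09, let the avalanches themselves select the loading point, and observed the four power laws in a single fault model. He also found fluctuating domains that limit the size of the next event.

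The results of B09 are numerical, and they leave the asymptotic laws undetermined. The fitted $p$ drifts from $1.3$ to $0.5$ as the main shock grows, and the collapse of the waiting times is imperfect. The distribution of sizes was suspected to be multiscaling. Indeed an avalanche over $a$ units needs at least $a-1$ relaxations, so the fitted cumulative exponents, $1.1$ for sizes and $0.5$ for areas, cannot refer to the same scales.

Later models with slow relaxation reproduce real catalogs much more closely \citep{jagla10,jlr,petrillo}, but their joint statistics is again obtained by simulation. Analytical results are available in narrower settings. Exact work on sandpiles deals mostly with the stationary state and with single avalanches \citep{dr,hjjm}. Aftershocks have been calculated in models without spatial structure \citep{ns,wilke,dlw,baro}, and they also appear when a fractal geometry is imposed from the start \citep{huang,kawamura}. We know of no extended self-organized model in which the four laws have been derived together.

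In this paper we construct such a model and solve it. From B09 we take the idea of a field that locates the activity and is reshaped by the avalanches, and the idea of domains at whose boundaries the avalanches stop. The avalanche rule is different, so this is not a solution of the automaton of B09. We obtain exact exponents and scaling functions, an Omori exponent that does not depend on the main shock, and a data collapse that becomes exact at high thresholds. The model is defined in Section~\ref{sec:model} and solved in Section~\ref{sec:results}. Its mechanism and its limits are examined in Section~\ref{sec:discussion}.

\section{Model}\label{sec:model}

The fault is a segment of $L$ units. Unit $i$ carries an integer $\sigma_i$, initially zero, and only differences of $\sigma$ matter. In B09 the units are loaded with weights $\exp(\beta\sigma_i)$. We take $\beta=\infty$, so that only the units where $\sigma$ is maximal are active. They will always form an interval, the \emph{active domain}, whose length is denoted by $N$. It is delimited by two \emph{walls}, each of which is a step of $\sigma$ or an end of the fault. Time is continuous and avalanches are instantaneous. They start in two ways.

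\begin{enumerate}
\item Each of the $N-1$ bonds inside the active domain breaks at rate $\theta$, and a side is chosen with probability $1/2$. The unit next to the bond on that side is the epicenter, and it relaxes:
\begin{equation}
\sigma_i\to\sigma_i+1 .
\end{equation}
This creates two opposite steps of $\sigma$. The one at the broken bond stays pinned. The other, the rupture front, hops left or right with equal probability. Each hop relaxes the unit that is crossed, changing its $\sigma$ by $+1$ if the front advances and by $-1$ if it retreats. If the front falls back on the broken bond, the avalanche ends and $\sigma$ is restored. If it reaches the wall, it stops there, and the raised stretch is the new active domain.

\item Each wall fails at rate $1/2$. The epicenter is the active unit next to that wall. A front then sweeps the whole active domain, with
\begin{equation}
\sigma_i\to\sigma_i-1 .
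\end{equation}
\end{enumerate}

We assume $\theta\ge1$, which means that a wall is at least as strong as an ordinary bond. Every avalanche is an earthquake. Its \emph{area} $a$ is the number of distinct units that relax. We define the magnitude as $\log_{10}a$, as in the usual scaling of magnitude with rupture area \citep{ka}. B09 used the number of relaxations instead.

The rules generate profiles of a simple form. There are nested intervals $[1,L]=I_0\supset I_1\supset\dots\supset I_k$, with lengths $L>m_1>\dots>m_k\ge1$, each sharing one end with the previous one. Up to a constant, $\sigma_i$ is the number of these domains that contain $i$, and $I_k$ is the active one.

For each $m=1,\dots,N-1$, fronts with $m$ units between the broken bond and the wall ahead of them are launched at total rate $\theta$. By the gambler's ruin formula, such a front covers at least $n\le m$ units with probability $1/n$. Hence rule~1 adds a domain of length $m<N$ at rate $\theta/m$, on either side with equal probability. Rule~2 removes the last domain at rate $1$. If $k=0$ it shifts $\sigma$ uniformly and leaves the configuration unchanged. The rate of earthquakes with $a\ge n$ is zero if $N<n$, and otherwise it is
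\begin{equation}\label{eq:lambda}
\lambda_n(N)=1+\theta\,\frac{N-n}{n},\qquad
\frac Nn\le\lambda_n(N)\le\theta\,\frac Nn .
\end{equation}

\section{Results}\label{sec:results}

The configurations form a finite irreducible Markov chain, and the weights $\prod_{j=1}^k\theta/(2m_j)$ satisfy detailed balance. The fault thus converges to the following stationary state. Each length $m<L$ is present among the domains with probability $\theta/(m+\theta)$, independently of the others, and the sides are chosen by fair coins. Since $N\ge n$ means that no length below $n$ is present,
\begin{equation}\label{eq:T}
\Pr(N\ge n)=\frac1{T_n}\quad(n\le L),\qquad
T_n=\prod_{m=1}^{n-1}\Big(1+\frac\theta m\Big)
=\frac{n^\theta\,[1+O(1/n)]}{\Gamma(1+\theta)} .
\end{equation}
All the results below refer to this state. We write $\E_n$ for the stationary average conditioned on $N\ge n$, and $H_n=\sum_{m\le n}1/m$.

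\paragraph{Magnitudes.}
The mean rate of events with $a\ge n$ is $R_n=\E_n[\lambda_n]/T_n$, where
\begin{equation}\label{eq:rate}
\E_n[\lambda_n]=
\begin{cases}
1+\dfrac{\theta}{\theta-1}\Big(1-\dfrac{L\,T_n}{n\,T_L}\Big), & \theta>1,\\[2mm]
1+H_L-H_n, & \theta=1 .
\end{cases}
\end{equation}
To see this, note that Eqs.~(\ref{eq:lambda}) and (\ref{eq:T}) give $R_n=1/T_n+(\theta/n)\sum_{k=n+1}^L1/T_k$. For $\theta=1$ one has $T_k=k$. For $\theta>1$ the sum telescopes, because $k/T_k-(k+1)/T_{k+1}=(\theta-1)/T_{k+1}$. The fraction of earthquakes with $a\ge n$ is therefore
\begin{equation}\label{eq:GR}
\lim_{L\to\infty}\frac{R_n}{R_1}=\frac1{T_n}\sim\Gamma(1+\theta)\,n^{-\theta}.
\end{equation}
This is the GR law with $b=\theta$. Equation~(\ref{eq:rate}) also gives standard finite-size scaling, since $R_nT_n$ converges to a function of $L/n$ for large $n$.

\paragraph{Domains.}
The plateaus of $\sigma$ have lengths $L-m_1,\,m_1-m_2,\dots,m_k$. These are distributed exactly as the cycle lengths of a random permutation of $L$ objects with weight $\theta^{\#\,\mathrm{cycles}}$.

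This follows from the Feller coupling \citep{abt}, which states the following. Let $\xi_1,\dots,\xi_L$ be independent bits with $\Pr(\xi_i=1)=\theta/(\theta+i-1)$. Then the spacings between the ones of the string $\xi_1\dots\xi_L1$ have the law of those cycle lengths. In our case $\xi_1=1$, and $\xi_{m+1}$ indicates the presence of the length $m$.

In such a permutation two given objects share a cycle with probability $1/(1+\theta)$. The plateau containing a randomly chosen unit therefore has mean length
\begin{equation}\label{eq:corrlength}
1+\frac{L-1}{1+\theta}.
\end{equation}
This correlation length diverges with $L$ but remains a fraction of it. For $\theta=1$ the permutation is uniform, and the longest plateau has mean length asymptotic to $0.6243\ldots L$ \citep{shepp}. The mean number of plateaus of length $\ell$ is then $1/\ell$. Hence the mean fraction of pairs $(i,i+r)$ that lie on one plateau is
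\begin{equation}
C_L(r)=\frac1{L-r}\sum_{\ell=r+1}^{L}\frac{\ell-r}{\ell}
\;\longrightarrow\;1+\frac{x\ln x}{1-x},\qquad x=\frac rL .
\end{equation}

\paragraph{Jumps.}
The mean rate of pairs of successive epicenters at distance $r$, for $2\le r<L$, is
\begin{equation}\label{eq:jump}
J(r)=\frac{2\theta\,\Gamma(1+\theta)}{1+\theta}\;r^{-\theta}
\Big[1-\Big(\frac rL\Big)^{1+\theta}+O\Big(\frac{\ln r}{r}\Big)\Big].
\end{equation}
For $\theta=1$ this gives the exponent $1$ observed in B09.

To derive it, fix the configuration between the two events, with stationary probability $\pi$ and active length $N>r$. Events start from it at rate $\theta$ on each inner active unit, and at rate $(\theta+1)/2$ on the two outer ones. The total rate is $1+\theta(N-1)$. All these events restore the configuration, except for a part with total rate at most $1+\theta H_{N-1}$. By stationarity an equal flux enters from other configurations, and its epicenters also lie in the active domain.

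The flux of events that end in our configuration with epicenter $i$ is thus $\pi(\theta+e_i)$, with $\sum_i|e_i|=O(\ln N)$. There are $2(N-r)$ ordered pairs of active units at distance $r$, and each unit has at most two partners. The contribution to $J(r)$ is then
\[
\pi\,\frac{2\theta^2(N-r)+O(\ln N)}{1+\theta(N-1)}
=\pi\Big[2\theta\Big(1-\frac rN\Big)+O\Big(\frac{\ln N}{N}\Big)\Big].
\]
The sum of $\pi(1-r/N)$ over the configurations with $N>r$ equals $\int_r^L\Pr(N>y)\,r\,y^{-2}dy$. Inserting Eq.~(\ref{eq:T}) gives Eq.~(\ref{eq:jump}).

\subsection{Temporal correlations}

Waiting times and aftershocks are both governed by the lifetimes of the domains. We denote Laplace transforms by a hat. Let $\phi_n(s)$ be the transform of the density of the time between the creation and the removal of a domain of length $n$. While this domain is active, it is either removed or covered by a shorter one, after whose lifetime it is active again. Conditioning on the first of these moves, as for the busy period of a queue, gives
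\[
\Big(s+1+\sum_{m<n}\frac\theta m\Big)\phi_n=1+\phi_n\sum_{m<n}\frac\theta m\,\phi_m .
\]
Hence $\phi_n=1/(1+g_n)$, with $g_n=s+\sum_{m<n}(\theta/m)(1-\phi_m)$. Equivalently,
\begin{equation}\label{eq:rec}
g_1=s,\qquad
g_{m+1}=g_m+\frac\theta m\,\frac{g_m}{1+g_m}=g_m\Big(1+\frac\theta m\,\phi_m\Big).
\end{equation}
We need two properties of this recursion and one inversion tool.

\paragraph{(A) Monotonicity.}
\emph{For every $\lambda>0$, the function $1/(\lambda+g_n(s))$ is the transform of a positive combination of decaying exponentials.}

Call a function admissible if it has the form $\psi(y)=y+\sum_{j=1}^J a_jy/(b_j+y)$, with $J\ge0$, $a_j>0$ and distinct $b_j>0$. Its poles cut the real line into $J+1$ intervals, and on each of them $\psi$ increases from $-\infty$ to $+\infty$. So $\lambda+\psi$ has $J+1$ simple real zeros $-\beta_j$. By degree counting it has no others, and they are negative because $\psi\ge0$ for $y\ge0$. Partial fractions and $\psi(0)=0$ give
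\begin{equation}\label{eq:pf}
\frac1{\lambda+\psi(y)}=\sum_j\frac{\alpha_j}{\beta_j+y},\qquad
\frac{\psi(y)}{\lambda+\psi(y)}=\sum_j\frac{\lambda\alpha_j}{\beta_j}\,\frac{y}{\beta_j+y},
\end{equation}
with $\alpha_j=1/\psi'(-\beta_j)>0$. The second identity, with $\lambda=1$, shows that a step of Eq.~(\ref{eq:rec}) preserves admissibility. Thus $g_n$ is admissible, and the first identity proves (A).

\paragraph{(B) Solution of the recursion.}
\emph{Let $W$ be the Lambert function, defined by $We^W=y$ \citep{corless}. Then}
\begin{equation}\label{eq:W}
g_n(s)=W\big(s\,T_n\,e^{\eta}\big),\qquad 0\le\eta\le\eta_0(s),
\end{equation}
\emph{where $\eta_0$ does not depend on $n$ and tends to zero as $s\to0$.}

Put $\Psi(g)=g+\ln g$ and $\epsilon=\theta/m$. From Eq.~(\ref{eq:rec}),
\[
\Psi(g_{m+1})-\Psi(g_m)-\ln(1+\epsilon)
=\epsilon(1-\phi_m)-\ln\frac{1+\epsilon}{1+\epsilon\phi_m}
=\int_{\epsilon\phi_m}^{\epsilon}\frac{y\,dy}{1+y}.
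\]
The integral lies between $0$ and $\epsilon^2(1-\phi_m)$. Moreover $1-\phi_m\le\min(1,g_m)$, and $g_m\le sT_m$ by Eq.~(\ref{eq:rec}). Summing over $m<n$ gives $\Psi(g_n)=\ln(sT_n)+\eta$, which is Eq.~(\ref{eq:W}), with
\[
\eta_0(s)=s+\sum_{m\ge1}\frac{\theta^2}{m^2}\min(1,sT_m).
\]
This vanishes as $s\to0$ by dominated convergence, and (B) is proved.

For large $y$ one has $W(y)\sim\ln y$, and $yW'(y)=W/(1+W)$ increases to $1$. So, if $t\to\infty$ and $w=\ln(T_n/t)\to\infty$, then for each fixed $z>0$
\begin{equation}\label{eq:log}
g_n(z/t)\sim w,\qquad g_n(z/t)-g_n(1/t)\to\ln z .
\end{equation}

\paragraph{(C) Inversion.}
\emph{Consider a sequence of non-increasing functions $F\ge0$ and of positive numbers $t$ and $Q$. If $[\hat F(1/t)-\hat F(z/t)]/Q\to\ln z$ for every $z>0$, then $F(t)\sim Q/t$.}

This is a version for sequences of de Haan's Tauberian theorem \citep{bgt}. Put $h(y)=tF(ty)/Q$. The concave functions $\int_0^\infty h(y)(e^{-y}-e^{-zy})dy$ converge to $\ln z$, so their derivatives converge too: $\int_0^\infty yh(y)e^{-zy}dy\to1/z$. By the continuity theorem for Laplace transforms \citep[Sect.~XIII.1]{feller}, the integral of $yh(y)$ over any bounded interval tends to the length of the interval. We apply this to $[1-\delta,1]$ and $[1,1+\delta]$ and let $\delta\to0$. Since $h$ is monotone, $h(1)\to1$, which proves (C).

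\paragraph{Waiting times.}
Let $D_n(t)$ be the density of the waiting time between events with $a\ge n$. Its transform is exactly
\begin{equation}\label{eq:D}
\hat D_n(s)=\Big\langle\frac{\lambda}{\lambda+g_n(s)}\Big\rangle_n,
\qquad
\mean{F}_n=\frac{\E_n[\lambda F]}{\E_n[\lambda]},
\qquad \lambda=\lambda_n(N).
\end{equation}

Indeed, the creation and the removal of a domain have the same area and the same stationary flux, and all other events preserve the configuration. The flux of events with $a\ge n$ that end in a configuration therefore equals the flux of those that start from it. So the active length just after such an event satisfies $N\ge n$ and is distributed according to $\mean{\cdot}_n$.

From that state the next event with $a\ge n$ comes at rate $\lambda$. The wait is interrupted at rate $\theta/m$ by the creation of a domain of length $m<n$. Until that domain has been removed all areas are smaller than $n$, and afterwards the same state is restored. Given $N$, the density $u$ of the waiting time thus satisfies
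\[
\Big(s+\lambda+\sum_{m<n}\frac\theta m\Big)\hat u=\lambda+\hat u\sum_{m<n}\frac\theta m\,\phi_m .
\]
Hence $\hat u=\lambda/(\lambda+g_n)$, which proves Eq.~(\ref{eq:D}).

A first consequence is a $1/t$ regime. If $t\to\infty$ and $w=\ln(T_n/t)\to\infty$, then uniformly in $L\ge n$
\begin{equation}\label{eq:Dt}
D_n(t)\sim\frac{A_n(w)}{t},\qquad
A_n(w)=\Big\langle\frac{\lambda}{(\lambda+w)^2}\Big\rangle_n .
\end{equation}
In fact $u$ is decreasing by (A), and Eq.~(\ref{eq:log}) gives $\hat u(1/t)-\hat u(z/t)=\lambda(\lambda+w)^{-2}[\ln z+o(1)]$ along any sequence of values of $\lambda$. By (C),
\begin{equation}\label{eq:u}
u(t)\sim\frac{\lambda}{t\,(\lambda+w)^2}\qquad\text{uniformly in }\lambda ,
\end{equation}
and we may average over $N$. The factor $A_n$ is only a logarithmic correction, because $\lambda\ge1$ implies
\begin{equation}\label{eq:Abounds}
\frac1{\E_n[\lambda](1+w)^2}\le A_n(w)\le\frac1{4w},\qquad
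\Big|\frac{d\ln A_n}{dw}\Big|\le\frac2{1+w}.
\end{equation}

A second consequence is the data collapse. Let $\theta>1$, $n\to\infty$ and $L/n\to\infty$. Then for every $y>0$
\begin{equation}\label{eq:collapse}
\frac1{R_n}D_n\Big(\frac y{R_n}\Big)\to f(y),\qquad
\hat f(z)=\frac\theta\rho\int_1^\infty
\frac{\lambda(x)^2}{\lambda(x)+W(\rho z)}\,\frac{dx}{x^{1+\theta}},
\end{equation}
where $\lambda(x)=1+\theta(x-1)$ and $\rho=(2\theta-1)/(\theta-1)$. The function $f$ depends neither on the threshold nor on the size of the fault. It is not exponential, since $\hat f(z)\ge1/[\rho(1+W(\rho z))]$ decays only logarithmically.

To prove Eq.~(\ref{eq:collapse}), note from Eq.~(\ref{eq:T}) that under $\E_n$ the ratio $N/n$ converges in law to a variable with density $\theta x^{-1-\theta}$ on $x>1$. Its tail is uniformly bounded by a constant times $x^{-\theta}$, so it is uniformly integrable. Moreover $R_nT_n\to\rho$ by Eq.~(\ref{eq:rate}), and hence $g_n(zR_n)\to W(\rho z)$ by (B). Equation~(\ref{eq:D}) now gives $\hat D_n(zR_n)\to\hat f(z)$. The limit is a probability law with no atom at zero, since $\hat f(0^+)=1$ and $\hat f(\infty)=0$. By (A) the densities are decreasing and convex, so they converge pointwise.

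The same argument applies for any $\theta\ge1$ when $L/n\to\Lambda<\infty$. The limit law of $N/n$ is then cut at $\Lambda$, where it has an atom of mass $\Lambda^{-\theta}$. For $\theta=1$ one finds $\rho=1+\ln\Lambda$ and
\begin{equation}\label{eq:marginal}
\hat f(z)=\frac1\rho\Big[\ln\frac{\Lambda+W(\rho z)}{1+W(\rho z)}
+\frac{\Lambda}{\Lambda+W(\rho z)}\Big].
\end{equation}
In this marginal case the collapse requires a fixed ratio $L/n$. Varying the threshold at fixed $L$ produces a logarithmic drift.

\paragraph{Aftershocks.}
As in B09, we define aftershocks from the catalog alone. A main shock is any event with $a\ge M$. It opens a time window, which is closed by the next event with $a\ge M$. Its aftershocks are the events of the window with $n\le a<M$. Let $r(t)$ be their mean rate at lag $t$, per main shock.

Fix any $0<\kappa<1$, and let $t\to\infty$ with $t\le M^\kappa$. Then, uniformly in $n\le M/2$ and $L\ge M$,
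\begin{equation}\label{eq:omori}
r(t)\sim\Big(\frac Mn-1\Big)\frac{K_M(w)}{t},\qquad
K_M(w)=\Big\langle\frac{\lambda+\theta-1}{(\lambda+w)^2}\Big\rangle_M ,
\end{equation}
where $w=\ln(T_M/t)$. In this range $w$ is of order $\ln M$, so $K_M$ varies by no more than a bounded factor over all the lags considered. Equation~(\ref{eq:omori}) is thus the Omori law with $p=1$, whatever $\theta$, $M$ and $n$ are. Since $A_M\le K_M\le\theta A_M$, Eqs.~(\ref{eq:rate}) and (\ref{eq:Abounds}) show that its amplitude is proportional to $M/n$ up to logarithms. The productivity grows as the rupture area of the main shock.

The derivation has three steps. We fix the active length $N\ge M$ left by the main shock, and write $\lambda=\lambda_M(N)$ and $\lambda'=\lambda_n(N)$. Constants may depend on $\theta$, $\kappa$ and $z$ only.

\emph{Step 1: an exact transform.} Let $q_k(t)$ be the probability that at lag $t$ the window is open and the active length is at least $k$. We claim that
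\begin{equation}\label{eq:q}
\hat q_k=\frac{g_M}{g_k\,(\lambda+g_M)},\qquad k\le M .
\end{equation}
For $m\ge k$, let $V_m$ be the transform of the probability that a domain of length $m$, created at time zero, still exists and that the active length is at least $k$. Put $S_m=1+\sum_{k\le j<m}(\theta/j)V_j$. Conditioning on the first move gives $V_m=S_m/(1+g_m)$, and in the same way $\hat q_k=S_M/(\lambda+g_M)$. Hence $S_{m+1}=S_m(1+\theta\phi_m/m)$ with $S_k=1$. Comparison with Eq.~(\ref{eq:rec}) gives $S_m=g_m/g_k$, and Eq.~(\ref{eq:q}) follows.

Each $q_k$ is decreasing. Indeed, running Eq.~(\ref{eq:rec}) from $k$ to $M$ gives $g_M=\psi(g_k)$ with $\psi$ admissible. By Eq.~(\ref{eq:pf}), $\hat q_k=\sum_j(\lambda\alpha_j/\beta_j)/(\beta_j+g_k)$, and (A) applies to each term.

Let $v(t)$ be the rate of events with $a\ge n$ in the window, including the one that closes it. Put $c_n=1$ and $c_k=\theta/n$ for $k>n$, so that $\lambda_n(m)=\sum_{k=n}^mc_k$. Then $v=\sum_{k=n}^Nc_kq_k$, which is decreasing. While the window is open, the active length is either $N$ or smaller than $M$. Thus $q_k=q_M$ for $M\le k\le N$, and
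\begin{equation}\label{eq:v}
\hat v=\frac{\lambda'+B}{\lambda+g_M},\qquad
B(s)=\sum_{k=n}^{M-1}c_k\,\frac{g_M(s)-g_k(s)}{g_k(s)} .
\end{equation}

\emph{Step 2: the term $B$ is small.} We show that for fixed $z$
\begin{equation}\label{eq:B}
B(z/t)=O\Big(\frac{M}{n\ln M}\Big),\qquad
B(z/t)-B(1/t)=O\Big(\frac{M}{n\ln^2M}\Big).
\end{equation}
Choose $\gamma$ with $\kappa<\gamma<1$ and split the sum at $k=M^\gamma$.

For $k<M^\gamma$, property (B) and $T_k\ge k$ give $1/g_k(z/t)=O(1+t/k)$, while $g_M(z/t)=O(\ln M)$. These terms therefore add up to $O\big(n^{-1}(M^\gamma+t\ln M)\ln M\big)$, which is negligible in both estimates.

For $M^\gamma\le k\le M$, property (B) shows that $g_k(z/t)$ is of order $\ln M$, and that $g_k(z/t)-g_k(1/t)=O(1)$. With $h_k=\sum_{m=k}^{M-1}1/m$, Eq.~(\ref{eq:rec}) then gives $g_M-g_k=\theta h_k[1+O(1/\ln M)]$. So the ratio $(g_M-g_k)/g_k$ is $O(h_k/\ln M)$, and it changes by $O(h_k/\ln^2M)$ between $s=1/t$ and $s=z/t$. Finally $\sum_kc_kh_k=O(M/n)$, because $h_n\le M/n$ and $\sum_{k=1}^{M-1}h_k=M-1$. This proves Eq.~(\ref{eq:B}).

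\emph{Step 3: inversion.} From Eqs.~(\ref{eq:v}) and (\ref{eq:log}),
\[
\hat v(1/t)-\hat v(z/t)
=\frac{\lambda'+B(1/t)}{(\lambda+w)^2}\,[\ln z+o(1)]
+\frac{B(1/t)-B(z/t)}{\lambda+g_M(z/t)} .
\]
Equation~(\ref{eq:lambda}) gives $M/n\le\lambda'$ and $\lambda M/n\le\theta\lambda'$. Together with Eq.~(\ref{eq:B}), this shows that both terms containing $B$ are smaller than $\lambda'/(\lambda+w)^2$ by a factor $O(1/\ln M)$. By (C), $v(t)\sim\lambda'/[t(\lambda+w)^2]$, uniformly in $N$ and $n$.

The closing event contributes to $v$ the density $u(t)$ of Eq.~(\ref{eq:u}), taken at threshold $M$. Now
\[
\lambda'-\lambda=\theta N\Big(\frac1n-\frac1M\Big)=\Big(\frac Mn-1\Big)(\lambda+\theta-1),
\]
and this is at least $\lambda'/2$ for $n\le M/2$. We may therefore subtract the two asymptotic forms:
\begin{equation}\label{eq:omoriN}
v(t)-u(t)\sim\Big(\frac Mn-1\Big)\frac{\lambda+\theta-1}{t\,(\lambda+w)^2}.
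\end{equation}
Averaging over $N$ with $\mean{\cdot}_M$ completes the proof of Eq.~(\ref{eq:omori}).

Equation~(\ref{eq:omoriN}) holds uniformly in $N$. Selecting main shocks in a narrow range of areas, as was done in B09, thus changes only the weights in $K_M$. Nor is the decay caused by the closing of the windows. Equation~(\ref{eq:q}) with $k=1$, the continuity theorem and monotonicity give $q_1(t)\sim w/(\lambda+w)$, so the probability that a window is open varies only logarithmically.

\section{Discussion}\label{sec:discussion}

In this model the clustering in space and the clustering in time come from the same nested domains, as B09 argued for his automaton. The quantity $T_n$ fixes the frequency of events of area $n$, the frequency of jumps of length $n$, and the time at which the $1/t$ regime of the waiting times ends. The exponent of the jumps equals $b$, and no value of $\theta\ge1$ has to be tuned to obtain scale invariance.

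The exponent $p=1$ has a different origin from $b$. A large domain falls silent whenever a smaller one is created inside it, and it resumes its activity when that one is removed. These interruptions occur on all shorter time scales, and each scale adds about the same amount to $g_n$. This produces the logarithm in Eq.~(\ref{eq:log}), and hence the $1/t$.

The $1/t$ is not inherited from the $1/n$ of the gambler's ruin. The proofs of (A) and (B) hold for any positive creation rates $\epsilon_m$ with $\sum\epsilon_m^2<\infty$, if one sets $T_n=\prod_{m<n}(1+\epsilon_m)$. The lifetime of a domain then still has density $\sim1/[t\ln^2(T_n/t)]$ for $1\ll t\ll T_n$. Slow relaxation from a hierarchy of constraints is an old idea \citep{palmer}, and nested avalanches are familiar in extremal models \citep{pmb}. Here the hierarchy is built by the ruptures themselves and can be followed exactly.

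B09 objected to the view that, in a self-organized crust, any small event can grow into an arbitrarily large one \citep{geller}. In our model this objection takes a quantitative form. The largest possible area of the next earthquake is exactly $N$. An alarm that is on whenever $N\ge n$ misses no event with $a\ge n$, and by Eq.~(\ref{eq:T}) it is on for a fraction $1/T_n\sim\Gamma(1+\theta)n^{-b}$ of the time. This requires knowledge of $\sigma$, and it does not guarantee a long warning time.

Some features of real seismicity are missing. The sequence of times and areas is statistically invariant under time reversal, so foreshocks mirror aftershocks. Equation~(\ref{eq:omori}) describes the rate averaged over main shocks, whereas a single sequence consists of separate bursts. We have not obtained the second, steeper power law seen at long waiting times by \citet{bm} and in B09. The solution also relies on $\beta=\infty$, since at finite $\beta$ several domains are active together and the last one created need not be the first removed.

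\section{Conclusions}

We have solved a self-organized fault model in which four scaling laws of seismicity hold together. They are the GR law (\ref{eq:GR}), the law of epicenter jumps (\ref{eq:jump}), the waiting-time laws (\ref{eq:Dt}) and (\ref{eq:collapse}), and the Omori law (\ref{eq:omori}). The coexistence of these laws, previously supported by simulations, is thereby established for a definite stochastic process. For $\theta$ slightly above $1$, the model has at the same time $b\approx1$, $p=1$ and an exact non-exponential scaling function for the waiting times. The domains that bound the ruptures have a known distribution, and the correlation length (\ref{eq:corrlength}) is a fixed fraction of the fault.

The model remains far from the mechanics of real faults. It would be useful to know whether the same nested interruptions are at work in models with elastic interactions, and whether they can be combined with an asymmetry between foreshocks and aftershocks.

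\end{document}
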